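\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\convP}{\stackrel{p}{\to}}
\newcommand{\convD}{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\title{Estimation and Bootstrap Inference for Treatment Effects\\ under Optimally Balanced Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimally balanced design selects the treatment assignment that exactly minimizes the imbalance in a vector of covariate features. At most the labels of the two groups are left to chance, and the limit theory for rerandomization does not apply. We derive the limit distribution of average and quantile treatment effect estimators under this design, for i.i.d.\ units and with no model for the outcomes. If the features are continuously distributed in a suitable sense, the estimators are asymptotically Gaussian, with the variance given by optimal linear adjustment under stratified randomization. Without continuity the difference in means can be inconsistent. A regression-adjusted multiplier bootstrap is asymptotically exact and never re-solves the design problem. The bootstrap test of Bertsimas, Johnson and Kallus, which does re-solve it, is valid but conservative: it inflates the asymptotic variance by the universal factor $4/3$. For the average effect, the limit theory extends to $O(n^{1/3-\epsilon})$ features.
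\end{abstract}

\section{Introduction}

The proposal to choose a treatment assignment by optimization goes back at least to \citet{Student38}. It has been revived by \citet{BJK15}, \citet{Kasy16} and \citet{Kallus18}, among others. The experimenter records baseline covariates, measures the imbalance of every possible assignment, and uses the best one. With continuous covariates the best partition is typically unique.

Two problems arise in analyzing such an experiment. First, what is the distribution of the estimator? If the outcomes follow a linear model in the balanced features, one can condition on the covariates. Otherwise the estimation error contains the imbalance in the omitted part of the regression function, evaluated at the solution of a combinatorial problem that uses the same covariates. In the worst case a single partition multiplies the design variance of complete randomization by $n-1$ \citep{Kallus18}, and \citet{KKSSA21} warn of imbalance in unobserved variables. \citet{Kallus21} remarks that the marginal sampling distribution may be difficult to study, and turns to designs with more randomness. Second, how should one test? A two-sided randomization test has no power. \citet{BJK15} and \citet{Kallus18} instead resample the units and re-solve the design problem in each resample. We know of no proof that this test is valid.

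This paper solves both problems for designs that minimize a norm of the imbalance in finitely many features. We prove a Donsker theorem for the two arms, obtain from it the limit distributions of average and quantile treatment effect (ATE and QTE) estimators, and give an asymptotically exact bootstrap. We also show that the re-optimizing bootstrap has $4/3$ times the correct variance, so that its nominal 5\% test has limiting size 2.4\%.

Our quantile adjustment and multiplier bootstrap come from \citet{JPTZ23}, who study QTEs under covariate-adaptive randomization, building on \citet{BCS18} and \citet{ZZ20}. They correct the quantile score with a working regression and with estimated treatment fractions. The corrected score is orthogonal to what the design balances, so its limit does not depend on the assignment rule. A multiplier bootstrap that ignores the dependence among assignments is then exact. In their setting the assignment depends on the covariates only through finitely many strata. We show that the same invariance holds when the assignment is an exact minimizer: a score that is uncorrelated with the imbalance has the same limit at the minimizer as under independent coin flips.

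The results relate to earlier work in three ways. First, they treat the endpoint of rerandomization \citep{MR12}. \citet{LDR18} derive the limit law for a fixed acceptance threshold. \citet{WL22,WL23} let the acceptance probability vanish slowly enough for a Berry--Esseen bound to apply, and attain the precision of perfect balance with $o(\log n)$ covariates. \citet{HW26} treat QTEs. These results are design-based and exclude the optimum, whose acceptance probability is exponentially small. The closest work is \citet{SJ20} and \citet{JRS21}, who argue from the law of \citet{LDR18} that inference to a population remains possible with only the best assignments. The variance we obtain is the one suggested by sending the threshold to zero in that law. However, this interchange of limits is false in general (Example~\ref{ex:pell}), so a different argument is needed. \citet{HSSZ24} and \citet{Cyt26} analyze randomized balancing algorithms, which are different designs.

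Second, our proof draws on random number partitioning, where the size of the optimal imbalance is well understood \citep{KKLO86,Costello09,TMR20}. Poisson limits for the smallest imbalances were proved by \citet{BCP01}, \citet{BK07} and \citet{BCMN09}. From these papers we take the method of factorial moments, with Fourier inversion for typical tuples of partitions and a separate count of linearly dependent ones. What we add is the distribution of \emph{other} statistics at the minimizer, for features that need not have a joint density, and jointly across resamples.

Third, \citet{AI08} showed that repeated observations distort the bootstrap for matching estimators. Repeated observations are also the source of the factor $4/3$, through a different mechanism.

Section~\ref{sec:setup} describes the design. Section~\ref{sec:est} gives the limit theory and Section~\ref{sec:boot} the multiplier bootstrap. Section~\ref{sec:reopt} studies the re-optimizing bootstrap, Section~\ref{sec:many} allows many features, and Section~\ref{sec:concl} concludes. All proofs are in the appendices.

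\section{Setup and Notation}\label{sec:setup}

Unit $i\in[n]=\{1,\dots,n\}$ is described by $O_i=(Y_i(1),Y_i(0),S_i,X_i)$. Here $Y_i(a)$ is a potential outcome, $S_i$ is a stratum label in a finite set $\mathcal S$, and $X_i$ collects baseline variables, some of which may be unobserved. The features to be balanced are $W_i=w(X_i)\in\R^d$. The treatment indicator is $A_i$ and the observed outcome is $Y_i=Y_i(A_i)$.

Fix $\pi_1\in(0,1)$ and let $\pi_0=1-\pi_1$. Stratum $s$ has $n(s)$ units, of which $n_1(s)=\lfloor\pi_1n(s)\rfloor$ are to be treated. Let $\hat\pi(s)=n_1(s)/n(s)$, and let $\mathcal A\subset\{0,1\}^n$ be the set of assignments with these counts. For $b\in\mathcal A$ and $c\in\R^n$ define
\[
c(b)=\big(b_i-\hat\pi(S_i)\big)_{i\in[n]},\qquad D(c)=n^{-1/2}\sum_{i\in[n]}c_iW_i .
\]
With one stratum, $D(c(b))$ is proportional to the difference between the feature means of the two groups.

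\begin{ass}\label{ass:design}
\begin{enumerate}[label=(\roman*)]
\item The $O_i$ are i.i.d.\ with law $P$, and $p(s)=\Pr(S_i=s)>0$ for $s\in\mathcal S$.
\item $\E|W_i|^2<\infty$. For some integer $h$ and every $s$, the sum of $h$ independent draws of $W_i$ given $S_i=s$ has a bounded Lebesgue density.
\item $\|\cdot\|_n$ is a norm on $\R^d$ computed from $(S_i,X_i)_{i\in[n]}$, and $\sup_{x\ne0}|\,\|x\|_n/\|x\|-1|\convP0$ for a fixed norm $\|\cdot\|$.
\item Given the $O_i$, the assignment $A$ is uniform on the minimizers of $\|D(c(b))\|_n$ over $b\in\mathcal A$.
\end{enumerate}
\end{ass}

We make three comments. First, nothing is assumed about how the outcomes depend on the covariates. Second, discrete covariates enter the design through the strata, and a single stratum is allowed. Third, part (ii) does not require $W_i$ itself to have a density. The first two examples below, stated for one stratum, satisfy the assumption. The third shows that part (ii) cannot be dropped.

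\begin{ex}[Mahalanobis distance]\label{ex:maha}
Let $W_i$ have a bounded density and finite variance, and let $\|x\|_n^2=x^\top\hat\Sigma^{-1}x$, where $\hat\Sigma$ is the sample covariance matrix. This is rerandomization with the smallest feasible threshold.
\end{ex}

\begin{ex}[Means and second moments]\label{ex:bjk}
Let the observed covariates $X_i\in\R^p$ have a bounded density and finite fourth moments, and let $W_i=(X_i,\mathrm{vech}\,X_iX_i^\top)$. \citet{BJK15} minimize a weighted $\ell_1$ norm of the imbalance in these features after standardizing the covariates. Standardization acts on $D$ by a linear map with an invertible probability limit, so part (iii) holds.

Part (ii) holds with $h=p+2$. An orthogonal change of variables gives $\sum_{i\le h}X_iX_i^\top=h\bar X\bar X^\top+Z^\top Z$, where $Z$ is $(p+1)\times p$ and $(\bar X,Z)$ has a bounded density. The map $Z\mapsto Z^\top Z$ sends Lebesgue measure to a multiple of Lebesgue measure on the positive definite cone \citep[Lemma 13.3.1]{Anderson03}. Hence $\sum_{i\le h}W_i$ has a bounded density.
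\end{ex}

\begin{ex}[Inconsistency]\label{ex:pell}
Let $n$ be even, $\pi_1=1/2$, $W_i$ uniform on $\{0,1,\sqrt2\}$, and $Y_i(1)=Y_i(0)=1\{W_i=\sqrt2\}$. We claim that the difference in means $\hat\mu$ satisfies $\liminf\Pr(|\hat\mu|\ge1/20)\ge1/4$, although the treatment has no effect.

With probability tending to $1/4$, each value occurs at least $n/4$ times and both $1$ and $\sqrt2$ occur an odd number of times. Let $x_0,x_1,x_2$ be the treated minus control counts at the three values. The design minimizes $|x_1+\sqrt2x_2|$. Iterating $(u,v)\mapsto(3u+4v,2u+3v)$ from $(1,1)$ gives odd solutions of $u^2-2v^2=-1$ with $v\le u$, and one of them has $n/28<u\le n/4$. The choice $(x_0,x_1,x_2)=(v-u,u,-v)$ is feasible and has imbalance $1/(u+\sqrt2v)<14/n$. At the optimum $|x_1^2-2x_2^2|\ge1$, and so $|x_1-\sqrt2x_2|\ge n/14$. Thus $2\sqrt2|x_2|\ge n/14-14/n$, and $|\hat\mu|=2|x_2|/n\ge1/20$ for large $n$.
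\end{ex}

\section{Estimation}\label{sec:est}

Let $\PP_n$ and $\PP_{n,a}$ be the empirical measures of the $O_i$ in the full sample and in arm $a$. Put $\G_n=\sqrt n(\PP_n-P)$ and $\G_{n,a}=\sqrt n(\PP_{n,a}-P)$. For $g\in L_2(P)$, let $g^\perp$ be the residual from the population linear regression of $g(O_i)$ on the stratum indicators and $W_i$.

\begin{thm}\label{thm:donsker}
Let Assumption~\ref{ass:design} hold. Let $\mathcal F$ be a pointwise measurable class with a square-integrable envelope that is Donsker under the conditional law of $O_i$ in each stratum. Then, in $\ell^\infty(\mathcal F)^3$,
\[
(\G_ng,\ \G_{n,1}g,\ \G_{n,0}g)\convD\Big(\G g,\ \ \G g+\sqrt{\pi_0/\pi_1}\,\G'g^\perp,\ \ \G g-\sqrt{\pi_1/\pi_0}\,\G'g^\perp\Big),
\]
where $\G$ and $\G'$ are independent $P$-Brownian bridges.
\end{thm}

The theorem has two immediate consequences. First, the limit does not depend on the norm. Second, for any square-integrable variable $g$, observed or not,
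\[
\sqrt n(\PP_{n,1}-\PP_{n,0})g\convD N\big(0,\Var(g^\perp)/(\pi_1\pi_0)\big).
\]
This variance is never larger than under stratified block randomization. Thus the worst cases mentioned in the introduction do not occur, to first order, for any fixed population satisfying Assumption~\ref{ass:design}.

We turn to treatment effects. Let $\Upsilon\subset(0,1)$ be a compact interval and let $q_a(\tau)$ be the $\tau$th quantile of $Y_i(a)$. To handle the ATE at the same time, set $q_a(\av)=\E Y_i(a)$ and $\mathcal T=\Upsilon\cup\{\av\}$. The target is $q(t)=q_1(t)-q_0(t)$ for $t\in\mathcal T$. The unadjusted estimator $\hat q(t)$ is the difference in sample quantiles or means. We also write $\mu=q(\av)$ and $\hat\mu=\hat q(\av)$.

Let $R_i$ be a vector of observed functions of $(S_i,X_i)$, and let $\hat F_a$ be the empirical distribution function of $Y_i$ in arm $a$. Within arm $a$, regress $Y_i$ on $R_i$ to obtain $\hat\theta_a(\av)$, and regress $1\{Y_i\le\hat F_a^{-1}(\tau)\}$ on $R_i$ to obtain $\hat\theta_a(\tau)$. Define
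\begin{equation}\label{eq:adj}
\begin{aligned}
\hat q_a^{adj}(\av)&=\PP_{n,a}Y-\hat\theta_a(\av)^\top(\PP_{n,a}-\PP_n)R,\\
\hat q_a^{adj}(\tau)&=\hat F_a^{-1}\big(\tau+\hat\theta_a(\tau)^\top(\PP_{n,a}-\PP_n)R\big),
\end{aligned}
\end{equation}
and $\hat q^{adj}=\hat q_1^{adj}-\hat q_0^{adj}$. The first line is the estimator of \citet{Lin13}. The second is a version of the linear probability adjustment of \citet{JPTZ23}, written through its subgradient condition.

\begin{ass}\label{ass:out}
\begin{enumerate}[label=(\roman*)]
\item For $a=0,1$, $\E Y_i(a)^2<\infty$, and $Y_i(a)$ has a continuous positive density $f_a$ on an open interval containing $q_a(\Upsilon)$.
\item $\E R_iR_i^\top$ is finite and nonsingular, and the span of the coordinates of $R_i$ contains the stratum indicators and the coordinates of $W_i$.
\end{enumerate}
\end{ass}

Only the moment condition in (i) is used for the ATE, and only the density condition for the QTE. The scores are
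\[
\psi_a(\av)=Y(a)-\E Y(a),\qquad \psi_a(\tau)=\frac{\tau-1\{Y(a)\le q_a(\tau)\}}{f_a(q_a(\tau))}.
\]
Let $m_a(t)$ be the linear projection of $\psi_a(t)$ on $R$, and put $e_a=\psi_a-m_a$ and $m=m_1-m_0$.

\begin{thm}\label{thm:est}
Under Assumptions~\ref{ass:design} and~\ref{ass:out}, $\sqrt n(\hat q^{adj}-q)\convD\mathcal B_R$ in $\ell^\infty(\mathcal T)$, where $\mathcal B_R$ is a centered Gaussian process with kernel
\[
\Gamma_R(t,t')=\frac{\E e_1(t)e_1(t')}{\pi_1}+\frac{\E e_0(t)e_0(t')}{\pi_0}+\E m(t)m(t').
\]
If $R$ consists of the stratum indicators and $W$ alone, then $\sup_{t\in\mathcal T}|\hat q(t)-\hat q^{adj}(t)|=o_p(n^{-1/2})$, so the unadjusted estimator has the same limit.
\end{thm}

Neither working regression has to be correctly specified. To compare variances, let $\Gamma_\emptyset(t,t')=\sum_a\E\psi_a(t)\psi_a(t')/\pi_a$ be the kernel of the unadjusted estimator under complete randomization. Expanding the products gives
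\begin{equation}\label{eq:gain}
\Gamma_\emptyset(t,t')-\Gamma_R(t,t')=\frac{\E[(\pi_0m_1+\pi_1m_0)(t)\,(\pi_0m_1+\pi_1m_0)(t')]}{\pi_1\pi_0}.
\end{equation}
The right side is the covariance of a projection on $R$. Hence optimal balance never loses precision asymptotically, and adding regressors to $R$ can only reduce the variance further.

\section{Multiplier Bootstrap Inference}\label{sec:boot}

\begin{ass}\label{ass:w}
The weights $\xi_i$ are i.i.d., nonnegative, and independent of the data and the assignment, with mean and variance one.
\end{ass}

Let $\PP^w_n$, $\PP^w_{n,a}$ and $\hat F^w_a$ be the $\xi$-weighted versions of $\PP_n$, $\PP_{n,a}$ and $\hat F_a$, each normalized to total mass one. Define $\hat q^w$ by substituting them in \eqref{eq:adj}. The assignment and the coefficients $\hat\theta_a$ are held fixed.

\begin{thm}\label{thm:boot}
Under Assumptions~\ref{ass:design}--\ref{ass:w}, the conditional law of $\sqrt n(\hat q^w-\hat q^{adj})$ given the data converges in probability to the law of $\mathcal B_R$, in the bounded Lipschitz metric on $\ell^\infty(\mathcal T)$.
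\end{thm}

Two points deserve mention. First, whenever the limit is nondegenerate, bootstrap quantiles give asymptotically exact intervals and uniform bands, with no density estimation. Second, the adjustment for $W$ matters even though the design makes it negligible in the point estimate. The weights destroy the balance, and the adjustment restores it. With $\hat\theta_a=0$ the same proof gives the bootstrap kernel $\Gamma_\emptyset$, which is conservative by \eqref{eq:gain}. The estimated treatment fraction plays this role in \citet{ZZ20} and \citet{JPTZ23}.

\section{The Re-optimizing Bootstrap}\label{sec:reopt}

Consider one stratum, $\pi_1=1/2$ and $n$ even. The test of \citet{BJK15} and \citet{Kallus18} draws $n$ of the pairs $(X_i,Y_i)$ with replacement. It applies the design to the resampled covariates and computes the difference $\hat\mu^*$ in mean outcomes between the two new groups. We take the number of resamples to be infinite, so the test rejects when $\Pr^*(|\hat\mu^*|\ge|\hat\mu|)\le\alpha$, where $\Pr^*$ conditions on the data.

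By Theorem~\ref{thm:donsker}, $\sqrt n(\hat\mu-\mu)\convD N(0,\sigma^2)$, where
\[
\sigma^2=\Var(\Delta)+4\Var(\bar Y^\perp),\qquad \Delta=Y(1)-Y(0),\qquad \bar Y=\{Y(1)+Y(0)\}/2 .
\]

\begin{thm}\label{thm:reopt}
Let Assumption~\ref{ass:design} hold, and let the norm computed from a resample satisfy Assumption~\ref{ass:design}(iii) with the same limit. Suppose $\E Y_i(a)^2<\infty$, $\mu=0$ and $\sigma>0$. Then
\[
\sup_x\Big|{\Pr}^*(\sqrt n\,\hat\mu^*\le x)-\Phi\big(x/\sqrt{4\sigma^2/3}\big)\Big|\convP0 .
\]
Consequently the rejection probability of the test converges to $2\Phi(-2z_{1-\alpha/2}/\sqrt3)$, where $z_{1-\alpha/2}=\Phi^{-1}(1-\alpha/2)$.
\end{thm}

We note three things. First, the condition on the norm holds in Examples~\ref{ex:maha} and~\ref{ex:bjk}, and the null hypothesis allows heterogeneous effects. Second, the limiting size is $0.024$ at $\alpha=0.05$, and multiplying $\hat\mu^*$ by $\sqrt3/2$ makes the test asymptotically exact.

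Third, the constant has a simple explanation. Suppose a unit is drawn $k$ times. Random assignment would treat a binomial number of its copies, with variance $k/4$. For the optimizer, assignments that differ only in which copies are treated are a single candidate. The number treated therefore behaves as if it were uniform on $\{0,\dots,k\}$, with variance $k(k+2)/12$. For $k$ Poisson with mean one, these variances average to $1/4$ and $1/3$.

\section{Many Features}\label{sec:many}

We now let $d$ and $P$ depend on $n$. There is one stratum, and the design minimizes the Mahalanobis distance. By affine invariance we may assume $\E W_i=0$ and $\E W_iW_i^\top=I_d$. Put $\beta_a=\E W_iY_i(a)$ and
\[
\sigma_n^2=\Var(Y(1)^\perp)/\pi_1+\Var(Y(0)^\perp)/\pi_0+|\beta_1-\beta_0|^2 .
\]

\begin{ass}\label{ass:many}
The $O_i$ are i.i.d., and for constants $C,\epsilon>0$:
\begin{enumerate}[label=(\roman*)]
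\item $d\le Cn^{1/3-\epsilon}$, $\E|Y_i(a)|^3\le C$ and $\sigma_n^2\ge1/C$;
\item $\E\exp\{(x^\top W_i)^2/C\}\le2$ for all unit vectors $x$, and $W_i$ has a density bounded by $n^{Cd}$;
\item $\sup_n\sup_{|x|\ge\delta}|\E e^{\ii x^\top W_i}|<1$ for every $\delta>0$.
\end{enumerate}
\end{ass}

Parts (ii) and (iii) hold, for example, for independent coordinates with a fixed sub-Gaussian law that has a bounded density. Let $\hat\beta_a$ and $\hat s_a^2$ be the slope and the mean squared residual from regressing $Y_i$ on $(1,W_i)$ in arm $a$. Define $\hat\sigma^2=\sum_a\hat s_a^2/\pi_a+(\hat\beta_1-\hat\beta_0)^\top\hat\Sigma(\hat\beta_1-\hat\beta_0)$.

\begin{thm}\label{thm:many}
Under Assumption~\ref{ass:many}, $\sqrt n(\hat\mu-\mu)/\sigma_n\convD N(0,1)$ and $\hat\sigma/\sigma_n\convP1$.
\end{thm}

The unadjusted estimator therefore attains the precision of perfect linear balance with polynomially many features, and the Wald interval is asymptotically exact. We do not claim that the exponent $1/3$ is sharp.

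\section{Conclusion}\label{sec:concl}

For randomly sampled units with continuous features, an optimally balanced experiment supports Gaussian inference without a model for the outcomes. A regression-adjusted multiplier bootstrap is exact, while re-optimizing in each resample is conservative by a known factor. The results concern exact minimizers in two-arm experiments and rely on the sampling of units. They do not cover local search heuristics, rounded features or infinite-dimensional kernel criteria, and we have not studied their accuracy in small samples.

\appendix

\section{Additional Notation}\label{app:not}

The positive constants $C$ and $\kappa$ may change from line to line and do not depend on $n$ or $d$. \emph{Regime F} refers to fixed $d$ under Assumption~\ref{ass:design}. \emph{Regime M} refers to Assumption~\ref{ass:many}, with $h=1$ and $\|\cdot\|$ Euclidean. In both, the density of the sum of $h$ features is bounded by some $M\le n^{Cd}$.

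\paragraph{One-arm statements.} Let $\mathcal O_a$ consist of the stratum sizes and the list $(O_i,\xi_i)_{i:A_i=a}$, ordered by stratum and then by index. Write $\Pr^\circ$ for probability when $A$ is instead uniform on $\mathcal A$. Under $\Pr^\circ$, given the strata, an arm consists of independent i.i.d.\ samples from the strata. A \emph{one-arm statement} asserts that a function of $\mathcal O_a$ is $o_p(1)$, or $O_p(1)$, or an asymptotically tight or equicontinuous process. In regime F, Lemma~\ref{lem:arm}(ii) carries every such statement from $\Pr^\circ$ to the optimal design: choose $K$ large, and then make the $\Pr^\circ$ probability small. For tightness we use the characterization by finite partitions in \citet[Theorem 1.5.6]{VW96}.

\paragraph{Arrays.} We condition on the strata and, in Appendix~\ref{app:reopt}, on the resampling counts. By passing to subsequences, we may assume that hypotheses stated in probability hold conditionally, almost surely. This leads to the following setting.

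The labels $s_i$ are nonrandom, with $n(s)/n\to p(s)$. The pairs $(W_i,V_i)$ are independent and have the law of $(W,V)$ given $S=s_i$, \emph{centered at its conditional mean}. Here $V$ is a square-integrable function of $O$ of fixed dimension. Centering does not change $D(c)$ when $c$ sums to zero in each stratum. The matrix $\Sigma=\E\Var(W|S)$ is positive definite.

For fixed $J$, let $\zeta^1,\dots,\zeta^J$ be random vectors in $\R^n$ with independent mean-zero coordinates. They are independent of each other and of the data. For a fixed vector $\eta$ of polynomials of degree at most two, put
\[
L(c^1,\dots,c^J)=n^{-1/2}\sum_i\eta(c_i^1,\dots,c_i^J)^\top V_i .
\]
We use the following conditions for $j\le J$.
\begin{enumerate}[label=(C\arabic*)]
\item $|\zeta_i^j|\le\log n$, and $Q\zeta_i^j$ is an integer for a common integer $Q\le n^C$. Also $n^{-1}\sum_i\E(\zeta_i^j)^4\le C$, and $n(s)^{-1}\sum_{i:s_i=s}\E(\zeta_i^j)^2\to v_j>0$ for each $s$.
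\item With probability at least $n^{-C}$, $\zeta^j$ sums to zero in every stratum. Given this event it is uniform on a set $\cC_j^\circ$. For $j\ne j'$, $\cC_j^\circ$ is disjoint from $\pm\cC_{j'}^\circ$.
\item There are a set $I$ within one stratum, with $|I|\ge\kappa_0n$ for a constant $\kappa_0>0$, and numbers $\varpi_n\to\varpi\in(0,1)$, such that $\zeta_i^j+\varpi_n$ is Bernoulli$(\varpi_n)$ for all $i\in I$ and all $j$.
\item $\E L(\zeta^1,\dots,\zeta^J)^2\to\omega^2$ and $\E[L(\zeta^1,\dots,\zeta^J)D(\zeta^j)]\to0$.
\end{enumerate}
In regime M we further require that $J=1$, $I=[n]$, $\varpi_n=\hat\pi$, $\E|V_i|^3\le C$, and that the last expectation in (C4) equals zero.

Obtain $\cC_j$ from $\cC_j^\circ$ by deleting one member of each pair $\{c,-c\}\subset\cC_j^\circ$. The lemmas hold for any nonrandom choice. In applications we choose by independent fair coins and condition on them. If $\cC_j^\circ$ is symmetric, a unique minimizer over $\cC_j$ is then a uniform draw from the two minimizers over $\cC_j^\circ$.

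Members of $\cC_j$ are said to have \emph{type} $j$. By (C2) and (C3), $N_j=|\cC_j|\ge e^{\kappa n}$. Let $B$ be the unit ball of $\|\cdot\|$ and let $\gamma_j$ be the $N(0,v_j\Sigma)$ density at zero. Define
\[
U(c)=N_j\gamma_j\vol(B)\|D(c)\|^d,\qquad c\in\cC_j^\circ ,
\]
and let $\hat c^j$ minimize $U$ over $\cC_j$. For fixed $K$, the event $U(c)\le K$ is $\|D(c)\|\le\varepsilon_j$ for a number $\varepsilon_j$. Since $C^{-d}\le\gamma_j\le C^d$ and $\vol(B)\ge n^{-Cd}$,
\begin{equation}\label{eq:eps}
\vol(B)\varepsilon_j^d\le C^d/N_j\qquad\text{and}\qquad\varepsilon_j\to0 .
\end{equation}

\paragraph{Regular tuples.} Fix $r$ and types $j_1,\dots,j_r$. Let $\tilde\zeta^1,\dots,\tilde\zeta^r$ be independent, with $\tilde\zeta^l$ distributed as $\zeta^{j_l}$. A tuple $(c^1,\dots,c^r)$ of these types is \emph{regular} if:
\begin{enumerate}[label=(R\arabic*)]
\item for every stratum $s$ and every monomial $\nu$ of degree at most four,
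\[
\Big|\sum_{i:s_i=s}\big\{\nu(c_i^1,\dots,c_i^r)-\E\nu(\tilde\zeta_i^1,\dots,\tilde\zeta_i^r)\big\}\Big|\le n^{2/3};
\]
\item each \emph{pattern} in $\{-\varpi_n,1-\varpi_n\}^r$ equals $(c_i^1,\dots,c_i^r)$ for at least $\kappa_rn$ indices $i\in I$, where $\kappa_r=\kappa_0\min(\varpi,1-\varpi)^r/2$.
\end{enumerate}
The members of a regular tuple are distinct. Applying Hoeffding's inequality to the $\tilde\zeta^l$ and then using (C2) shows that, for large $n$,
\begin{equation}\label{eq:irreg}
\#\{\text{irregular tuples}\}\le\exp(-n^{1/3}/\log^9n)\prod_lN_{j_l}.
\end{equation}
The patterns span $\R^r$, also in the limit $\varpi_n\to\varpi$, because their differences include the standard basis.

\section{Proof of Theorem~\ref{thm:donsker}}

\textbf{Step 1.} Write $c=c(A)$ and fix $g,\tilde g\in L_2(P)$. Condition on the strata and use the array of Lemma~\ref{lem:arm}(i), with $V=(g-\E[g|S],\tilde g^\perp)$ and $\eta(c)=(1,c)$. Condition (C4) holds with $\omega^2=\E\Var(g|S)+\pi_1\pi_0\Var(\tilde g^\perp)$, because
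\[
\E[L(\zeta^1)D(\zeta^1)]\to\pi_1\pi_0\,\E\big[\tilde g^\perp(W-\E[W|S])\big]=0 .
\]
Lemma~\ref{lem:opt} gives $L(c)\convD N(0,\omega^2)$ conditionally on the strata. The term $\G_n\E[g|S]$ depends on the strata only and is asymptotically normal. Moreover, $n^{-1/2}\sum_ic_i(\tilde g-\tilde g^\perp)(O_i)$ is a fixed linear function of $D(c)$, which is $o_p(1)$ by \eqref{eq:eps} and Lemma~\ref{lem:opt}(ii). Therefore
\[
\G_ng+n^{-1/2}\sum_ic_i\tilde g(O_i)\convD N\big(0,\Var(g)+\pi_1\pi_0\Var(\tilde g^\perp)\big).
\]
Let $n_a$ be the size of arm $a$. Since $n_1/n-\hat\pi(s)=O_p(1/n)$,
\[
\G_{n,1}\tilde g-\G_n\tilde g=\frac{\sum_ic_i\tilde g(O_i)}{\pi_1\sqrt n}+o_p(1),\qquad
\G_{n,0}\tilde g-\G_n\tilde g=-\frac{\sum_ic_i\tilde g(O_i)}{\pi_0\sqrt n}+o_p(1).
\]
Finite-dimensional convergence follows by the Cram\'er--Wold device.

\medskip\noindent\textbf{Step 2.} Under $\Pr^\circ$, $\G_{n,a}g$ is a combination of the within-stratum empirical processes and the bounded maps $g\mapsto\E[g|S=s]$, with $O_p(1)$ coefficients. It is therefore asymptotically tight. This is a one-arm statement, so it also holds under the optimal design. Finally, $\G_n$ is a convex combination of $\G_{n,1}$ and $\G_{n,0}$. \qed

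\section{Proof of Theorem~\ref{thm:est}}\label{app:est}

Let $F_a$ be the distribution function of $Y(a)$, and let $\theta_a(t)$ be the population counterpart of $\hat\theta_a(t)$. Let $\Upsilon'$ be a slightly larger interval than $\Upsilon$. The following hold under $\Pr^\circ$:
\begin{enumerate}[label=(\alph*)]
\item $\sqrt n(\hat F_a-F_a)$ is bounded in probability and asymptotically equicontinuous on a neighborhood of $q_a(\Upsilon')$;
\item uniformly over $u\in\Upsilon'$, $\hat F_a^{-1}(u)=q_a(u)-(\hat F_a-F_a)(q_a(u))/f_a(q_a(u))+o_p(n^{-1/2})$;
\item $\sup_t|\hat\theta_a(t)-\theta_a(t)|=o_p(1)$.
\end{enumerate}
Here (a) is Donsker's theorem within strata. Statement (b) follows from Hadamard differentiability of the inverse map \citep[Lemma 3.9.23 and Theorem 3.9.4]{VW96}, and (c) from the uniform law of large numbers. All three are one-arm statements, so they hold under the optimal design.

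By Theorem~\ref{thm:donsker}, $(\PP_{n,a}-\PP_n)R=O_p(n^{-1/2})$. Evaluate (b) at $u=\tau+\hat\theta_a(\tau)^\top(\PP_{n,a}-\PP_n)R$, and use (a), (c) and $m_a(\tau)=\{\tau-\theta_a(\tau)^\top R\}/f_a(q_a(\tau))$. Uniformly in $t$,
\begin{equation}\label{eq:lin}
\sqrt n\{\hat q_a^{adj}(t)-q_a(t)\}=\G_{n,a}e_a(t)+\G_nm_a(t)+o_p(1).
\end{equation}
For $t=\av$ this follows directly from (c).

The functions $e_a(t)$ and $m_a(t)$ are combinations, with bounded coefficients, of $Y(a)$, the indicators $1\{Y(a)\le y\}$ and the coordinates of $R$. They thus form a VC-type class with a square-integrable envelope. Assumption~\ref{ass:out}(ii) gives $e_a^\perp=e_a$. By Theorem~\ref{thm:donsker}, the limit process is
\[
\G(e_1-e_0+m)+\G'\big(\sqrt{\pi_0/\pi_1}\,e_1+\sqrt{\pi_1/\pi_0}\,e_0\big).
\]
Since $e_a$ is orthogonal to $m$, its kernel is $\Gamma_R$.

If $R$ consists of the stratum indicators and $W$, then $R^\perp=0$, and Theorem~\ref{thm:donsker} gives $(\PP_{n,a}-\PP_n)R=o_p(n^{-1/2})$. The last claim follows from this and (a)--(c). \qed

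\section{Proof of Theorem~\ref{thm:boot}}

Multiplying a VC-type class by $\xi$ preserves its entropy bound and the square integrability of its envelope. Hence statements (a) and (b) of Appendix~\ref{app:est} hold for $\hat F_a^w$ under $\Pr^\circ$, jointly over data and weights, and $(\PP^w_{n,a}-P)R=O_p(n^{-1/2})$. These are one-arm statements. The derivation of \eqref{eq:lin} therefore applies to $\hat q_a^w$, with the weighted empirical measures. Subtract \eqref{eq:lin} and use $n^{-1}\sum_{i:A_i=a}\xi_i\convP\pi_a$ and $Pe_a=Pm=0$. Uniformly in $t$,
\[
\sqrt n\{\hat q^w(t)-\hat q^{adj}(t)\}=\sum_{a=0,1}n^{-1/2}\sum_{i:A_i=a}(\xi_i-1)H_a(t;O_i)+o_p(1),
\]
where $H_1=m+e_1/\pi_1$ and $H_0=m-e_0/\pi_0$.

The following are again one-arm statements that hold under $\Pr^\circ$:
\[
n^{-1}\sum_{i:A_i=a}H_a(t;O_i)H_a(t';O_i)\convP\pi_a\E H_a(t)H_a(t'),\qquad
\max_{i:A_i=a}|H_a(t;O_i)|=o_p(\sqrt n).
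\]
The two limiting covariances add up to $\Gamma_R(t,t')$. The Lindeberg theorem, applied given the data, yields convergence of the finite-dimensional conditional laws in probability.

Under $\Pr^\circ$, each inner sum is asymptotically equicontinuous in $t$. Indeed, the class $\{(\xi-1)H_a(t)\}$ is centered and Donsker in each stratum, and $t\mapsto H_a(t)$ is $L_2$-continuous. This property also transfers to the optimal design. By Markov's inequality, the equicontinuity and the negligibility of the remainder hold conditionally on the data, in probability. Together with finite-dimensional convergence, this proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:reopt}}\label{app:reopt}

\textbf{Step 1.} Take two independent resamples, and let $k_i^j$ be the number of copies of unit $i$ in resample $j=1,2$. Set $k_i^3=1$, so that type $3$ stands for the original sample. The counts are independent of the data. Standard occupancy limits give, in probability and for $j=1,2$,
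\[
\frac1n\sum_i\frac{k_i^j(k_i^j+2)}{12}\to\frac13,\qquad
\frac1n\sum_i(k_i^j)^4\to15,\qquad
\frac{|I|}n\to e^{-2},
\]
where $I=\{i:k_i^1=k_i^2=1\}$. With probability tending to one, $\max_ik_i^j\le\log n$ and the three vectors $k^j$ are distinct modulo $2$. We condition on the counts.

Let $\zeta_i^j+k_i^j/2$ be uniform on $\{0,\dots,k_i^j\}$. Then (C1) holds with $Q=2$, $v_1=v_2=1/3$ and $v_3=1/4$, and (C3) holds with $\varpi_n=1/2$. The sum $\sum_i\zeta_i^j$ is symmetric and log-concave on $n+1$ consecutive integers. It therefore equals zero with probability at least $1/(n+1)$. Since $2\zeta_i^j\equiv k_i^j$ modulo $2$, (C2) holds as well.

An assignment of resample $j$ that treats $b_i$ copies of unit $i$ has \emph{net vector} $c_i=b_i-k_i^j/2$. The set of possible net vectors is $\cC_j^\circ$. The imbalance of the assignment is $D(c)$, and its difference in means is $(4/n)\sum_ic_iY_i$. The vectors $c$ and $-c$ arise from equally many assignments. By Lemma~\ref{lem:opt}(iii), we may take the three realized net vectors to equal $\hat c^1,\hat c^2,\hat c^3$ with probability tending to one.

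\medskip\noindent\textbf{Step 2.} On that event, $Y_i=\bar Y_i+\hat c_i^3\Delta_i$. Since $D(\hat c^j)=o_p(1)$, the statistic from resample $j$ satisfies
\[
\sqrt n\,\hat\mu^{*j}=L_j(\hat c^1,\hat c^2,\hat c^3)+o_p(1),\qquad
L_j(c^1,c^2,c^3)=\frac4{\sqrt n}\sum_ic_i^j(\bar Y_i^\perp+c_i^3\Delta_i).
\]
The vector $V=(\bar Y^\perp,\Delta)$ is centered because $\mu=0$. At $(\zeta^1,\zeta^2,\zeta^3)$, the statistics $L_1$ and $L_2$ are uncorrelated with each other and with every $D(\zeta^j)$, and
\[
\E L_j^2\to\frac{16}3\Big\{\Var(\bar Y^\perp)+\frac14\Var(\Delta)\Big\}=\frac43\sigma^2 .
\]
Apply Lemma~\ref{lem:opt} to linear combinations of $L_1$ and $L_2$. It shows that $\sqrt n(\hat\mu^{*1},\hat\mu^{*2})$ converges to two independent $N(0,4\sigma^2/3)$ variables.

We finish as in \citet{Hoeffding52}. The two statistics are i.i.d.\ given the data. So the first two moments of $\Pr^*(\sqrt n\hat\mu^*\le x)$ converge to $\Phi(x/\sqrt{4\sigma^2/3})$ and its square. This gives convergence in probability for each $x$, and uniformity follows by monotonicity. The critical value for $\sqrt n|\hat\mu|$ then converges in probability to $2\sigma z_{1-\alpha/2}/\sqrt3$, while $\sqrt n\hat\mu\convD N(0,\sigma^2)$. \qed

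\section{Proof of Theorem~\ref{thm:many}}

\textbf{Step 1.} We have $|\beta_a|\le C$, and hence $\E|Y(a)^\perp|^3\le C$ by sub-Gaussianity. Passing to a subsequence, assume $\sigma_n^2\to\omega^2>0$. With $c=c(A)$ and $\Delta=Y(1)-Y(0)$, we have the identity
\[
\sqrt n(\hat\mu-\mu)=\G_n\Delta+n^{-1/2}\sum_ic_i\Big\{\frac{Y_i(1)}{\hat\pi}+\frac{Y_i(0)}{1-\hat\pi}\Big\}.
\]
Since $\hat\pi-\pi_1=O(1/n)$ and $|D(c)|=o_p(1)$, this equals $L(c)+o_p(1)$, where $\eta(c)=(1,c)$ and $V=(\Delta-\mu,\ Y(1)^\perp/\pi_1+Y(0)^\perp/\pi_0)$. Direct calculation gives $\E L(\zeta^1)^2=\sigma_n^2+o(1)$ and $\E[L(\zeta^1)D(\zeta^1)]=0$. Lemmas~\ref{lem:opt} and~\ref{lem:arm}(i) give the normal limit.

\medskip\noindent\textbf{Step 2.} Let $R=(1,W)$ and $e=Y(a)^\perp$. By the least squares formulas and $\|\hat\Sigma-I_d\|_{op}=o_p(1)$, it suffices to show that
\begin{equation}\label{eq:ols}
\|\PP_{n,a}RR^\top-I_{d+1}\|_{op}+|\PP_{n,a}Re|+|(\PP_{n,a}-P)e^2|=o_p(1).
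\end{equation}
Fix $T$, and put $e'=e1\{|e|\le T\}$ and $e''=e-e'$. Under $\Pr^\circ$, each of
\[
\|\PP_{n,a}RR^\top-I_{d+1}\|_{op},\qquad|(\PP_{n,a}-P)Re'|,\qquad|(\PP_{n,a}-P)e'^2|
\]
exceeds a fixed $\delta>0$ with probability at most $C^de^{-\kappa n}$. This follows from Bernstein's inequality and a net of the unit sphere \citep[Chapter 4]{Vershynin18}. By Lemma~\ref{lem:arm}(ii), all three are $o_p(1)$ under the optimal design.

For the remainder, $\PP_{n,a}e''^2\le C\PP_ne''^2$ for any assignment, and $Pe''^2\le C/T$. Also
\[
|\PP_{n,a}Re''|^2\le\|\PP_{n,a}RR^\top\|_{op}\,\PP_{n,a}e''^2,\qquad|PRe'|^2=|PRe''|^2\le Pe''^2 .
\]
Letting $T\to\infty$ proves \eqref{eq:ols}. \qed

\section{Technical Lemmas}

Lemmas~\ref{lem:cf}--\ref{lem:opt} concern an array satisfying (C1)--(C4), in either regime.

\begin{lem}\label{lem:cf}
Let $\chi(x,z)$ be the characteristic function of $(W_i,V_i)$ in any stratum. Then $\int|\chi(x,z)|^{2h}dx\le(2\pi)^dM$ for all $z$. For fixed $\kappa'>0$ and bounded $z$, the function $G(y)=|\chi(y/\sqrt n,z/\sqrt n)|^{\kappa'n}$ satisfies, for large $n$ and all $T\ge0$,
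\[
\int_{|y|\ge T}G(y)\,dy\le C^de^{-\kappa T^2}+e^{-\kappa n}.
\]
\end{lem}

\begin{proof}
The function $\chi(\cdot,z)^h$ is the Fourier transform of a complex measure dominated by the law of the sum of $h$ features. Plancherel's theorem gives the first bound.

Near the origin, $|\chi(x,z)|^2=1-\E(x^\top W_i+z^\top V_i)^2+o(|x|^2+|z|^2)$. In regime M the remainder is uniform in $n$ by the third moment bounds. Hence, for some $\delta>0$, we have $|\chi(x,z/\sqrt n)|^2\le1-\kappa|x|^2+C/n$ when $|x|\le\delta$. It follows that $G(y)\le Ce^{-\kappa|y|^2}$ for $|y|\le\delta\sqrt n$.

For $|x|>\delta$, we have $|\chi(x,z/\sqrt n)|\le|\chi(x,0)|+C/\sqrt n\le\rho<1$. This uses the Riemann--Lebesgue lemma in regime F and Assumption~\ref{ass:many}(iii) in regime M. Thus
\[
\int_{|y|>\delta\sqrt n}G(y)\,dy\le n^{d/2}\rho^{\kappa'n-2h}(2\pi)^dM\le e^{-\kappa n}.\qedhere
\]
\end{proof}

In Lemma~\ref{lem:llt} and equation \eqref{eq:moment}, the real number $\lambda$ is fixed. Either $\lambda=0$, or $r\ge J$ and $j_l=l$ for $l\le J$. In the second case $L$ stands for $L(c^1,\dots,c^J)$.

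\begin{lem}\label{lem:llt}
For a regular tuple, the complex measure $E\mapsto\E[e^{\ii\lambda L}1\{(D(c^l))_{l\le r}\in E\}]$ on $\R^{dr}$ has a density $\varphi_n$. Uniformly over regular tuples and over $x$ with $\|x_l\|\le\varepsilon_{j_l}$ for all $l$,
\[
\varphi_n(x)=\{e^{-\lambda^2\omega^2/2}+o(1)\}\prod_l\gamma_{j_l}.
\]
\end{lem}

\begin{proof}
Take any sequence of regular tuples. The Fourier transform of the measure is
\[
\Psi_n(t)=\E\exp\Big\{\frac{\ii}{\sqrt n}\sum_i(y_i^\top W_i+z_i^\top V_i)\Big\},\qquad
y_i=\sum_lc_i^lt_l,\quad z_i=\lambda\eta(c_i^1,\dots,c_i^J).
\]
Let $\Psi(t)=\exp\{-(\lambda^2\omega^2+\sum_lv_{j_l}t_l^\top\Sigma t_l)/2\}$. By Fourier inversion and $\varepsilon_j\to0$, it suffices to prove that $\int|\Psi_n-\Psi|=o(\int\Psi)$. Note that $\int\Psi\ge C^{-d}$.

\emph{Tails.} Choose $r$ patterns whose limits are linearly independent. The values of $y_i$ at these patterns give a linear change of the variable $t$ that is bounded and has a bounded inverse. By (R2), each pattern contributes at least $\kappa_rn$ equal factors to $\Psi_n$, with bounded $z_i$. Bound the other factors by one. Lemma~\ref{lem:cf} gives
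\begin{equation}\label{eq:tail}
\int_{|t|\ge T}(|\Psi_n|+\Psi)\,dt\le C^d(e^{-\kappa T^2}+e^{-\kappa n}).
\end{equation}

\emph{Center.} By (R1), the variance of $n^{-1/2}\sum_i(y_i^\top W_i+z_i^\top V_i)$ differs by $O(n^{-1/3}(1+|t|^2))$ from its value when each $c^l$ is replaced by $\tilde\zeta^l$. By independence, (C1) and (C4), that value converges to $-2\log\Psi(t)$.

In regime F, fix $t$. Then $\max_i(|y_i|+|z_i|)=O(\log^2n)$, and $n^{-1}\sum_i(|y_i|^2+|z_i|^2)=O(1)$ by (R1) and (C1). The Lindeberg theorem gives $\Psi_n(t)\to\Psi(t)$. Dominated convergence on $\{|t|\le T\}$ and \eqref{eq:tail} complete the proof.

In regime M, $|y_i|\le C|t|$ and $|z_i|\le C$. A third-order expansion of each factor gives, uniformly for $|t|\le T=\sqrt d\log n$,
\[
\log\Psi_n(t)=\log\Psi(t)+o(1)+O(n^{-1/3}T^2+n^{-1/2}T^3)=\log\Psi(t)+o(1).
\]
For this $T$, the right side of \eqref{eq:tail} is $o(\int\Psi)$.
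\end{proof}

\begin{lem}\label{lem:irr}
Fix $r$, $K$ and the types. The sum of $\Pr(U(c^l)\le K\text{ for all }l)$ over irregular tuples of distinct vectors tends to zero.
\end{lem}

\begin{proof}
\textbf{Step 1.} Consider vectors $c^1,\dots,c^{r'}$ with $r'\le r$, and a set $\mathcal I\subset[n]$. Suppose every nontrivial linear combination of the vectors has at least $2hr$ nonzero entries in $\mathcal I$. We claim that
\begin{equation}\label{eq:small}
\Pr\big(U(c^l)\le K\text{ for all }l\le r'\ \big|\ (W_i)_{i\notin\mathcal I}\big)\le n^{Cd}\Big/\prod_{l\le r'}N_{j_l}.
\end{equation}
The matrix $(c_i^l)_{l\le r',i\in\mathcal I}$ keeps rank $r'$ after any fewer than $2hr$ columns are deleted. So it has $2h$ disjoint invertible $r'\times r'$ minors. By (C1), each determinant is at least $Q^{-r'}$ in absolute value.

The characteristic function of $(\sum_{i\in\mathcal I}c_i^lW_i)_{l\le r'}$ is bounded in modulus by a product of $2h$ factors, one for each minor. Apply H\"older's inequality with exponent $2h$, change variables in each factor, and use the first bound of Lemma~\ref{lem:cf}. The integral of the modulus is at most $\{Q^d(2\pi)^dM\}^{r'}$. Hence this random vector has a density bounded by $n^{Cd}$, and \eqref{eq:small} follows from \eqref{eq:eps}.

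\medskip\noindent\textbf{Step 2.} Go through the tuple in order. \emph{Keep} a vector if its Hamming distance from the span of the vectors already kept is at least $2hr$, and discard it otherwise. The first vector is kept, since it is nonzero on $I$. By considering the last nonzero coefficient, we see that each nontrivial combination of kept vectors has at least $2hr$ nonzero entries. So \eqref{eq:small} applies to the kept vectors with $\mathcal I=[n]$.

Given the kept vectors, each discarded vector has at most $n^C$ possible values. To see this, choose the fewer than $2hr$ coordinates where it differs from an element of the span. On the other coordinates it lies in a subspace of dimension at most $r$, so it is determined by at most $r$ of them. Each entry has at most $2Q\log n+1$ possible values.

There are boundedly many choices for the kept positions. By \eqref{eq:irreg} and \eqref{eq:small}, tuples whose kept part is irregular contribute at most $n^{Cd}\exp(-n^{1/3}/\log^9n)$, which tends to zero.

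\medskip\noindent\textbf{Step 3.} It remains to treat tuples whose kept part, relabeled $(c^1,\dots,c^{r'})$, is regular. Some vector $c$ must then have been discarded. It agrees with a combination $\sum_l\alpha_lc^l$ outside fewer than $2hr$ coordinates. By (R2), the linear function $x\mapsto\alpha^\top x$ maps every pattern into $\{-\varpi_n,1-\varpi_n\}$. Two nonzero coefficients would produce at least three values, and $\alpha=0$ would produce the value zero. So exactly one coefficient $\alpha_l$ is nonzero, and $|\alpha_l|=1$.

The vector $\tilde c=c-\alpha_lc^l$ has fewer than $2hr$ nonzero entries. It is nonzero by (C2) and the construction of the $\cC_j$. If $U(c)\le K$ and $U(c^l)\le K$, then $\|D(\tilde c)\|\le2\max_j\varepsilon_j$. Pick $i$ with $\tilde c_i\ne0$ and condition on the other features. The last event then puts $W_i$ in a ball of radius $\varrho=2Q\sqrt n\max_j\varepsilon_j$. If $h$ independent copies of $W_i$ lie in this ball, their sum lies in a ball of radius $h\varrho$. By \eqref{eq:eps},
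\[
\Pr\big(\|D(\tilde c)\|\le2\max_j\varepsilon_j\big)\le\{M\vol(B)(h\varrho)^d\}^{1/h}\le n^{Cd}e^{-\kappa n}.
\]
This event depends only on the features indexed by the support of $\tilde c$. Let $\mathcal I$ be the complement of that support. The patterns span $\R^{r'}$, so each nontrivial combination of the kept vectors has at least $\kappa_{r'}n-2hr$ nonzero entries in $\mathcal I$. Thus \eqref{eq:small} applies conditionally. Summing over the kept and discarded vectors gives a total of at most $n^{Cd}e^{-\kappa n}$, which tends to zero.
\end{proof}

\begin{lem}\label{lem:opt}
\begin{enumerate}[label=(\roman*)]
\item $L(\hat c^1,\dots,\hat c^J)\convD N(0,\omega^2)$.
\item $\Pr(U(\hat c^j)>K)\to e^{-K}$ for every $K>0$.
\item Let $\|\cdot\|_n$ be a random norm with $d\sup_{x\ne0}|\,\|x\|_n/\|x\|-1|\convP0$. With probability tending to one, $\hat c^j$ is the unique minimizer of $\|D(c)\|_n$ over $\cC_j$.
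\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} The map $x\mapsto N_j\gamma_j\vol(B)\|x\|^d$ sends the measure $N_j\gamma_j\,dx$ to Lebesgue measure on $[0,\infty)$. Therefore \eqref{eq:irreg} and Lemmas~\ref{lem:llt} and~\ref{lem:irr} give, for every Borel set $E\subset[0,K]^r$,
\begin{equation}\label{eq:moment}
\sum\E\big[e^{\ii\lambda L}1\{(U(c^l))_{l\le r}\in E\}\big]\to e^{-\lambda^2\omega^2/2}\vol(E),
\end{equation}
where the sum is over tuples of distinct vectors of the given types.

\medskip\noindent\textbf{Step 2.} For $\mathbf c=(c^1,\dots,c^J)\in\prod_j\cC_j$, let $Z(\mathbf c)=\sum_j\#\{c\in\cC_j:U(c)<U(c^j)\}$. Let $\mathcal K(\mathbf c)$ be the event that $U(c^j)\le K$ for all $j$. The quantity $r!\binom{Z(\mathbf c)}r$ counts ordered $r$-tuples of distinct vectors, each of which beats the member of $\mathbf c$ of its own type. Apply \eqref{eq:moment} to tuples of length $J+r$ and sum over the types of the last $r$ members:
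\[
\sum_{\mathbf c}\E\Big[e^{\ii\lambda L(\mathbf c)}1_{\mathcal K(\mathbf c)}\binom{Z(\mathbf c)}r\Big]\to e^{-\lambda^2\omega^2/2}\int_{[0,K]^J}\frac{(u_1+\dots+u_J)^r}{r!}\,du .
\]
Bonferroni's inequality states that $|1\{Z=0\}-\sum_{r<r_0}(-1)^r\binom Zr|\le\binom Z{r_0}$. By the last display with $\lambda=0$, the total error from this truncation is asymptotically at most $K^J(JK)^{r_0}/r_0!$. Letting $r_0\to\infty$, we obtain
\[
\sum_{\mathbf c}\E\big[e^{\ii\lambda L(\mathbf c)}1_{\mathcal K(\mathbf c)}1\{Z(\mathbf c)=0\}\big]\to e^{-\lambda^2\omega^2/2}(1-e^{-K})^J .
\]
The tuples with $Z(\mathbf c)=0$ are the tuples of minimizers. If there is more than one, each of them extends to a tuple of length $J+1$ with two equal values of $U$. The expected number of such extended tuples with all $U\le K$ tends to zero, by \eqref{eq:moment} applied to a null set. Writing $\hat{\mathbf c}=(\hat c^1,\dots,\hat c^J)$, we conclude that
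\[
\E\big[e^{\ii\lambda L(\hat{\mathbf c})}1_{\mathcal K(\hat{\mathbf c})}\big]\to e^{-\lambda^2\omega^2/2}(1-e^{-K})^J .
\]
Taking $\lambda=0$ and using one type at a time gives (ii). Letting $K\to\infty$ then gives (i).

\medskip\noindent\textbf{Step 3.} Fix $\delta>0$. By \eqref{eq:moment}, the expected number of pairs $c\ne c'$ in $\cC_j$ with $U(c)\le K$ and $U(c)\le U(c')\le(1+\delta)U(c)$ tends to $\delta K^2/2$. So
\[
\limsup_n\Pr\big(U(c')\le(1+\delta)U(\hat c^j)\text{ for some }c'\in\cC_j\setminus\{\hat c^j\}\big)\le e^{-K}+\delta K^2/2 .
\]
With probability tending to one, every minimizer $c'$ of $\|D(\cdot)\|_n$ satisfies $U(c')\le(1+\delta)U(\hat c^j)$. Letting $\delta\to0$ and then $K\to\infty$ proves (iii).
\end{proof}

The last lemma applies these results to the design.

\begin{lem}\label{lem:arm}
Let Assumption~\ref{ass:design} hold, or let Assumption~\ref{ass:many} hold with the Mahalanobis design.
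\begin{enumerate}[label=(\roman*)]
\item Given the strata, let $J=1$ and let $\zeta_i^1+\hat\pi(S_i)$ be Bernoulli$(\hat\pi(S_i))$. Then (C1)--(C3) hold with $v_1=\pi_1\pi_0$, and $A$ can be constructed so that $\Pr(c(A)=\hat c^1)\to1$.
\item For all $K>0$, $a\in\{0,1\}$ and measurable sets $E_n$,
\[
\limsup_n\Pr(\mathcal O_a\in E_n)\le e^{-K}+K\limsup_nC^d\,{\Pr}^\circ(\mathcal O_a\in E_n),
\]
where $C$ does not depend on $K$ or $E_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $Q=\prod_sn(s)$ and let $I$ be any one stratum. The integer $n_1(s)$ is a mode of the binomial law with parameters $n(s)$ and $\hat\pi(s)$. So all stratum sums vanish with probability at least $(n+1)^{-|\mathcal S|}$, and $\cC_1^\circ=\{c(b):b\in\mathcal A\}$. For large $n$, this set is symmetric if $\hat\pi(s)=1/2$ for all $s$, and otherwise contains no pair $\{c,-c\}$.

The construction of $A$ follows from Lemma~\ref{lem:opt}(iii) and the fair coins of Appendix~\ref{app:not}. The condition on the norm is Assumption~\ref{ass:design}(iii) in regime F. In regime M it holds because $\|\hat\Sigma-I_d\|_{op}=O_p(\sqrt{d/n})$ \citep[Theorem 4.6.1]{Vershynin18} and $d^3/n\to0$.

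(ii) Condition on strata with $n(s)\ge np(s)/2$ for all $s$, an event whose probability tends to one. Fix $b\in\mathcal A$, and let $\mathcal O_a(b)$ be the list for arm $a$ under $b$. Its conditional law is the same for all $b$ and equals that of $\mathcal O_a$ under $\Pr^\circ$.

Given $\mathcal O_a(b)$, the vector $D(c(b))$ contains an independent sum of at least $\kappa n$ features from one stratum of the other arm. Their common coefficient is of exact order $n^{-1/2}$. By Lemma~\ref{lem:cf} with $z=0$ and $T=0$, the conditional density of $D(c(b))$ is at most $C^d$. The conditional probability that $U(c(b))\le K$ is therefore at most $C^dK/N_1$. Summing over the at most $2N_1$ assignments gives
\[
\Pr\big(\mathcal O_a\in E_n,\ U(c(A))\le K\mid(S_i)_i\big)\le2C^dK\,{\Pr}^\circ\big(\mathcal O_a\in E_n\mid(S_i)_i\big).
\]
Finally, $\Pr(U(c(A))>K)\to e^{-K}$ by part (i) and Lemma~\ref{lem:opt}(ii).
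\end{proof}

\end{document}
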